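# Generalized Kasami Sequences: Every Order, and the Optimality of the Large Set

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $n=2m$. For every $k\not\equiv 0,m \pmod n$ and every admissible order $h$, we define a family $\mathcal F^{k,h}$ of about $2^{(2h+1)m}$ binary sequences of period $2^n-1$. Its maximum correlation is $2^{m+dh}+1$, where $d=\gcd(k-m,n)$, and its correlation distribution is obtained in closed form. Order one gives the generalized large Kasami sets.

We then prove a converse. A family with maximum correlation at most $2^{m+1}+1$ has at most $2^{3m}+2^m$ sequences whenever its shifts fill more than a fraction $\min\{1/2,\,2^{1-n/4}\}$ of the code they span. The family need not be linear or quadratic. The large Kasami set attains this bound for odd $m$ and misses it by one for even $m$. The problem for sparser families remains open.

## Index Terms

Kasami sequence, correlation distribution, family size, linear span, cyclic code, Hermitian form

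## I. INTRODUCTION

In a spread spectrum system, the size of a sequence family limits the number of users, and its correlation values govern their interference. One therefore asks how large a family can be for a given maximum correlation, and how its correlation values are distributed [1].

Let $n=2m\ge4$. The large set of Kasami sequences [1], [2] has period $2^n-1$ and maximum correlation $2^{m+1}+1$. Its size is $2^{3m}+2^m$ for odd $m$ and one less for even $m$. To our knowledge, no larger family with this period and correlation is known. Zeng, Liu and Hu [3] obtained the same parameters from

$$tr_1^n(x),\quad tr_1^n(x^{2^k+1})\quad\text{and}\quad tr_1^m(x^{2^m+1}) \tag{1}$$

whenever $\gcd(k-m,n)=1$, and determined the correlation distribution. Luo, Tang and Wang [4] treated every $k$; see also [5].

More terms give larger families. For even $n$, Yu and Gong [6] obtained $2^{nh}$ sequences with maximum correlation $2^{m+h}+1$. Codes with more Kasami terms were studied by Berlekamp [7], Kasami [8], Liu [9] and Schmidt [10], [11]. Those papers concern weight and rank distributions of codes, rather than correlation distributions of families.

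As for upper bounds, the methods of Sidel'nikov [12] and Levenshtein [13] allow about $2^{2n}/3$ sequences at correlation $2^{m+1}+1$. Santonastaso [14] recently determined the largest linear spaces of alternating forms of given minimum rank, extending a result of Gow. This bounds linear families of quadratic sequences that contain all linear terms.

This paper extends the main theorem of [3] in two directions.

1. *Every order.* We combine $tr_1^n(x)$ with the terms of exponent $2^{m+i(k-m)}+1$ for $0\le i\le h$, and determine the correlation distribution for all admissible $k$ and $h$ (Theorem 11). The case $h=1$ is that of [3] and [4]. For $\gcd(k-m,n)=1$, the families are larger than those of [6] by a factor of about $2^m$ at the same maximum correlation.

2. *Optimality.* The size $2^{3m}+2^m$ cannot be exceeded by any family that fills more than a fraction $\min\{1/2,2^{1-n/4}\}$ of its linear span (Theorem 15). This includes all linear families, whatever their exponents. Nor can it be exceeded by adding one arbitrary sequence to all words of a cyclic code (Corollary 16). Theorem 17 gives a converse at every order for quadratic sequences.

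We do not construct a family larger than the large Kasami set with the same maximum correlation, and we do not exclude one of very low density. Proposition 18 shows that for odd $m$ the size $2^{2n}$ is reached once a vanishing fraction of exceptional pairs is allowed.

Section II fixes notation. Section III studies a system of equations, which Section IV uses to evaluate Fourier transforms. The distributions in Section IV are known in substance from [8]–[11], and a short proof is included to cover all the cases needed. Section V gives the families, Section VI proves the upper bounds, and Section VII concludes.

## II. PRELIMINARIES

Throughout,

- $n=2m\ge4$, $q=2^n$, $Q=2^m$ and $L=q-1$;
- $\mathbf E=F_{q}$ and $\mathbf F=F_{Q}$, and $\alpha$ is a primitive element of $\mathbf E$;
- $tr_a^b$ is the trace from $F_{2^b}$ to $F_{2^a}$.

A *word* is a function $f:\mathbf E\to F_2$ with $f(0)=0$. It is identified with the sequence $\{f(\alpha^t)\}$ of period $L$. Its shifts are $f_\tau(x)=f(\alpha^\tau x)$. Put

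$$W(f)=\sum_{x\in\mathbf E}(-1)^{f(x)},\qquad I(f)=W(f)-1 .$$

The correlation function of $f$ and $g$ is $R_{f,g}(\tau)=I(f+g_\tau)$. For a family $\mathcal F$, the number $R_{\max}$ is the largest $|R_{f,g}(\tau)|$ with $f,g\in\mathcal F$ and $0\le\tau<L$, excluding the cases $f=g$, $\tau=0$. If $R_{\max}<L$, the members of $\mathcal F$ have $L|\mathcal F|$ distinct shifts.

A *cyclic code* is a linear space of words closed under shifts. It is the direct sum of the minimal cyclic codes that it contains. A minimal cyclic code has dimension $s$ dividing $n$, and its nonzero words share one least period, which divides $2^s-1$. Hence the common period of a cyclic code is at most its size.

Let $\mathcal C$ be the cyclic code spanned by the shifts of the members of $\mathcal F$. The *linear span* of $\mathcal F$ is $\dim\mathcal C$, and the *density* of $\mathcal F$ is $L|\mathcal F|/|\mathcal C|$.

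For $j\in\mathbb Z_n$ with $j\ne m$, put

$$\mathcal Q_j=\{tr_1^n(\beta x^{2^j+1})\mid \beta\in\mathbf E\},\qquad \mathcal Q_m=\{tr_1^m(\beta x^{Q+1})\mid \beta\in\mathbf F\}.$$

Then $\mathcal Q_{-j}=\mathcal Q_j$, and $\mathcal Q_0$ consists of the linear functions. The codes $\mathcal Q_0,\dots,\mathcal Q_m$ are distinct minimal cyclic codes, of dimension $n$ except for $\mathcal Q_m$, which has dimension $m$. Write $\mathcal Q_J=\sum_{j\in J}\mathcal Q_j$. If $J=-J$ and $0\notin J$, then $|\mathcal Q_J|=Q^{|J|}$.

The words of $\mathcal Q_{\mathbb Z_n}$ are called *quadratic*. For such a word, $\operatorname{rad}f$ is the radical of the alternating form $B_f(x,y)=f(x+y)+f(x)+f(y)$.

*Theorem 1 ([1]):* Let $f$ be quadratic with $|\operatorname{rad}f|=4^s$. On the coset $f+\mathcal Q_0$, the function $W$ takes the value $\pm2^{m+s}$ exactly $(4^{m-s}\pm2^{m-s})/2$ times, and is zero elsewhere. In particular, the averages of $W$ and $W^2$ on the coset are $1$ and $q$.

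*Lemma 2 ([15]):* Let $d=\gcd(\ell,n)$ and let $j_0$ be an integer. If $e_1,\dots,e_s\in\mathbf E$ are linearly independent over $F_{2^d}$, then the matrix $(e_v^{2^{j_0+i\ell}})_{0\le i<s,\,1\le v\le s}$ is nonsingular.

For an integer $b$ with $|b|\ge2$, let ${\mu\brack j}=\prod_{i=0}^{j-1}\frac{b^{\mu-i}-1}{b^{j-i}-1}$. We use the standard identities

$$\sum_{\rho=0}^{\mu}{\mu\brack\rho}\prod_{i=0}^{\rho-1}(\gamma-b^i)=\gamma^\mu, \tag{2}$$

$$\sum_{j=0}^u(-1)^jb^{\binom j2}{\mu\brack j}=(-1)^ub^{\binom{u+1}2}{\mu-1\brack u}. \tag{3}$$

We also use inversion: if $\sum_{c=0}^uX_c{c\brack j}=M_j$ for $0\le j\le u$, then

$$X_c=\sum_{j=c}^u(-1)^{j-c}b^{\binom{j-c}2}{j\brack c}M_j. \tag{4}$$

*Theorem 3 ([11], [16]):* Let $\omega$ be a prime power.

(1) The number ${\mu\brack\rho}\prod_{i=0}^{\rho-1}(\gamma-b^i)$ counts the alternating forms of rank $2\rho$ on $F_\omega^{2\mu}$ when $b=\omega^2$ and $\gamma=\omega^{2\mu-1}$. It counts the Hermitian forms of rank $\rho$ on $F_{\omega^2}^{\mu}$ when $b=-\omega$ and $\gamma=-b^\mu$.

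(2) Let $b=4$, and let $2c(B)$ be the corank of an alternating form $B$ on $F_2^n$. For each $j$, the function $B\mapsto{c(B)\brack j}$ is a nonnegative linear combination of additive characters [16, Eq. (29)].

## III. A SYSTEM OF EQUATIONS OVER FINITE FIELDS

The exponents of our sequences form arithmetic progressions of two kinds.

*Definition 4:* A *progression* of length $t$ and step $\ell$ is a set $J=\{j_0+i\ell\mid0\le i<t\}$ of $t$ distinct elements of $\mathbb Z_n$ with $J=-J$ and $0\notin J$. Put $d=\gcd(\ell,n)$, and let $\bar J$ be the set of all $j\in\mathbb Z_n$ with $j\equiv j_0\pmod d$. The progression has

- *type A* if $d\mid j_0$ and $m\in J$, in which case $d\mid m$ and $t$ is odd;
- *type H* if $d$ is even and $j_0\equiv d/2\pmod d$.

*Proposition 5:* Let $J$ be a progression of length $t$, let $s\le t$, and let $a_v,e_v\in\mathbf E$. If

$$\sum_{v=1}^sa_ve_v^{2^j}=0 \tag{8}$$

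holds for all $j\in J$, then it holds for all $j\in\bar J$.

*Proof:* Choose a basis $e'_1,\dots,e'_{s'}$ over $F_{2^d}$ of the span of the $e_v$. All the maps $x\mapsto x^{2^j}$ with $j\in\bar J$ agree on $F_{2^d}$. So for $j\in\bar J$, the left side of Eq. (8) equals $\sum_va'_v(e'_v)^{2^j}$, with coefficients $a'_v$ independent of $j$. Since $s'\le t$, Lemma 2 forces every $a'_v$ to vanish. ∎

*Corollary 6:* Let $\epsilon,i\ge0$ be integers with $\epsilon+2i\le t$. Then $W(f)^\epsilon|\operatorname{rad}f|^i$ has the same average on $\mathcal Q_J$ as on $\mathcal Q_{\bar J}$.

*Proof:* Since $|\operatorname{rad}f|=q^{-1}\sum_{y,z}(-1)^{B_f(y,z)}$, the function in question is $q^{-i}\sum(-1)^{\Lambda(f)}$, where

$$\Lambda(f)=\sum_{v=1}^\epsilon f(x_v)+\sum_{v=1}^iB_f(y_v,z_v)$$

and the sum runs over all $x_v,y_v,z_v\in\mathbf E$. Each $\Lambda$ is linear in $f$. It vanishes on $\mathcal Q_j$ exactly when

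$$\sum_{v=1}^\epsilon x_v^{2^j+1}+\sum_{v=1}^i\bigl(y_vz_v^{2^j}+z_vy_v^{2^j}\bigr)=0 .$$

This has the form of Eq. (8) with $s=\epsilon+2i$. Thus $\Lambda$ vanishes on $\mathcal Q_J$ if and only if it vanishes on $\mathcal Q_{\bar J}$. ∎

## IV. FOURIER TRANSFORM OF THE QUADRATIC WORDS

Attach the following parameters to a progression $J$. Gaussian coefficients in this section have base $b$.

| Type | $\omega$ | $b$ | $\mu$ | $\gamma$ | $u$ |
|---|---|---|---|---|---|
| A | $2^d$ | $\omega^2$ | $m/d$ | $2^{n-d}$ | $(t-1)/2$ |
| H | $2^{d/2}$ | $-\omega$ | $n/d$ | $-b^\mu$ | $t-1$ |

In both cases $\omega^\mu=Q$ and $u<\mu$.

*Lemma 7:* For $f\in\mathcal Q_{\bar J}$, one has $|\operatorname{rad}f|=\omega^{2c}$ for an integer $c=c(f)$, and the following hold.

(1) If $0\ne f\in\mathcal Q_J$, then $c(f)\le u$.

(2) In type H, $W(f)=b^{\mu+c(f)}$.

(3) The average of ${c(f)\brack j}$ on $\mathcal Q_{\bar J}$ is ${\mu\brack j}\gamma^{-j}$.

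*Proof:* Let $\beta_j$ be the coefficient of $f$ in $\mathcal Q_j$, so that $\beta_{-j}=\beta_j^{2^{-j}}$. Then $B_f(x,y)=tr_1^n(xT_f(y))$, where

$$T_f(y)=\sum_{j\in\bar J,\ j\ne0}\beta_jy^{2^j}.$$

Put $\Phi_f(x,y)=tr_d^n(xT_f(y))$, and pair the terms $j$ and $-j$. In type A, this shows that $\Phi_f$ is an alternating form over $F_{2^d}$. In type H, it shows that $\Phi_f$ is Hermitian and that $f(x)=tr_1^{d/2}(\Phi_f(x,x))$.

The radical of $\Phi_f$ is $\ker T_f=\operatorname{rad}f$. Its dimension over $F_{2^d}$ is $2c$ in type A and $c$ in type H. For $0\ne f\in\mathcal Q_J$, Lemma 2 bounds this dimension by $t-1$, which proves (1).

For (2), diagonalize $\Phi_f$. Each of the $\mu-c$ nonzero diagonal entries contributes a factor $-\omega$ to $W(f)$, and each zero entry contributes $\omega^2$.

The map $f\mapsto\Phi_f$ has kernel $\mathcal Q_0$ in type A and is injective in type H. By counting, it is onto the $\gamma^\mu$ forms of the relevant kind. Now (3) follows from Theorem 3(1), Eq. (2), and the identity ${\mu\brack\rho}{\mu-\rho\brack j}={\mu\brack j}{\mu-j\brack\rho}$. ∎

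For $0\le c\le u$, define

$$G_c(z)=\sum_{j=c}^u(-1)^{j-c}b^{\binom{j-c}2}{j\brack c}{\mu\brack j}\bigl(z\gamma^{-j}-1\bigr),$$

$$H_c=(-1)^{u-c}\,b^{u+\binom{u-c}2}{u\brack c}{\mu-1\brack u}L .$$

Let $D_J(w)$ count the words with $W(f)=w$ in $\mathcal Q_J$, and let $A_J(w)$ count them in $\mathcal C_J=\mathcal Q_0+\mathcal Q_J$.

*Proposition 8:* One has $A_J(q)=D_J(q)=1$. For $0\le c\le u$,

$$A_J(\pm Q\omega^c)=\frac{G_c(Q^t)}2\Bigl(\frac q{\omega^{2c}}\pm\frac Q{\omega^{c}}\Bigr). \tag{9}$$

In type H,

$$D_J(b^{\mu+c})=G_c(Q^t). \tag{10}$$

In type A,

$$D_J(\pm Q\omega^c)=\frac{q\,G_c(Q^{t-2})+H_c}{2\omega^{2c}}\pm\frac{Q\,G_c(Q^{t-2})}{2\omega^c}. \tag{11}$$

All remaining words have $W(f)=0$.

*Proof:* The coefficient ${c\brack j}$ is a polynomial of degree $j$ in $b^c$. Moreover, $b^{c(f)}$ equals $|\operatorname{rad}f|$ in type A and $b^{-\mu}W(f)$ in type H. By Corollary 6 and Lemma 7(3),

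$$\sum_{0\ne f\in\mathcal Q_J}{c(f)\brack j}={\mu\brack j}(Q^t\gamma^{-j}-1),\qquad0\le j\le u,$$

where the term $-1$ removes the zero word. By Lemma 7(1) and Eq. (4), exactly $G_c(Q^t)$ nonzero words of $\mathcal Q_J$ have $c(f)=c$. Theorem 1 gives Eq. (9), and Lemma 7(2) gives Eq. (10).

In type A, the space $\mathcal Q_{\bar J}$ contains $\mathcal Q_0$, and $c(f)$ is constant on the cosets of $\mathcal Q_0$. Corollary 6 and Theorem 1 therefore give

$$\sum_{0\ne f\in\mathcal Q_J}W(f)^\epsilon{c(f)\brack j}=q^\epsilon{\mu\brack j}(Q^{t-2}\gamma^{-j}-1) \tag{12}$$

for $\epsilon=1$, $j\le u$, and for $\epsilon=2$, $j<u$. Let $\Delta$ be the left side minus the right side when $\epsilon=2$ and $j=u$. By Eq. (4), the sums of $W$ and of $W^2$ over the nonzero words with $c(f)=c$ are

$$q\,G_c(Q^{t-2})\qquad\text{and}\qquad q^2G_c(Q^{t-2})+(-1)^{u-c}b^{\binom{u-c}2}{u\brack c}\Delta .$$

Every word with $c(f)=0$ has $W^2=q$, so for $c=0$ the second sum equals $qG_0(Q^t)$. Together with Eq. (3), this gives $\Delta=qLb^u{\mu-1\brack u}$. Since $W(f)\in\{0,\pm Q\omega^c\}$ when $c(f)=c$, the two sums yield Eq. (11). ∎

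## V. FAMILIES OF EVERY ORDER

Fix $k\not\equiv0,m\pmod n$, and put

$$\ell=k-m,\qquad d=\gcd(\ell,n),\qquad r=n/d .$$

Then $r\ge3$. For an integer $h$ with $1\le h\le(r-1)/2$, let

$$J=\{m+i\ell\mid -h\le i\le h\}.$$

This is a progression of type A if $r$ is even, and of type H if $r$ is odd. The words of $\mathcal C_J$ are

$$tr_1^n(ax)+tr_1^m(\beta_0x^{2^m+1})+\sum_{i=1}^htr_1^n\bigl(\beta_ix^{2^{m+i\ell}+1}\bigr),$$

with $\beta_0\in\mathbf F$ and $a,\beta_1,\dots,\beta_h\in\mathbf E$.

For even $r$, let $J_0$ and $J_1$ be the parts of $J$ with $i$ even and $i$ odd. They are progressions of step $2\ell$ and of lengths $2\lfloor h/2\rfloor+1$ and $2\lceil h/2\rceil$. If $r\equiv2\pmod4$, then $J_0$ has type H. If $4\mid r$, then $J_0$ has type A and $J_1$ has type H.

*Definition 9:* Let

$$S=\begin{cases}\mathcal Q_J,&r\text{ odd};\\ \mathcal Q_{J_0},&r\equiv2\pmod4;\\ \mathcal Q_{J_0}\cup\mathcal Q_{J_1},&r\equiv0\pmod4.\end{cases}$$

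The family $\mathcal F^{k,h}$ consists of one word from each shift class in $\mathcal C_J\setminus S$.

*Lemma 10:* Every word of $\mathcal C_J\setminus S$ has least period $L$. If $4\nmid r$ or $h=1$, every word of $S$ has a smaller period.

*Proof:* Suppose that $f(\lambda x)=f(x)$, where $\lambda\in\mathbf E^*$ has order $e>1$. Then $f$ has no linear part, which settles the first claim for odd $r$. Also, $2^j\equiv-1\pmod e$ for every $j$ whose component in $f$ is nonzero. So the order of $2$ modulo $e$ is an even divisor $2\kappa$ of $n$, and each such $j$ is an odd multiple of $\kappa$. These $j$ therefore share one $2$-adic valuation, smaller than that of $n$.

For even $r$, write $j=d(r/2+i\ell/d)$, where $\ell/d$ is odd. If $r\equiv2\pmod4$, the valuation condition excludes odd $i$. If $4\mid r$, odd and even $i$ give different valuations. In both cases $f\in S$.

Conversely, the words belonging to a progression of type H are fixed by every $\lambda$ with $\lambda^{\omega+1}=1$. The words of $\mathcal Q_m$ are fixed by every $\lambda$ with $\lambda^{Q+1}=1$. This proves the second claim. ∎

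Thus $\mathcal F^{k,h}$ represents all words of full period in $\mathcal C_J$, except possibly when $4\mid r$ and $h\ge2$. In that case fewer than $Q^{h+1}/L$ classes are left out, all inside $\mathcal Q_{J_0}$.

*Theorem 11:* The family $\mathcal F^{k,h}$ has $(Q^{2h+3}-|S|)/L$ sequences, and

$$R_{\max}=2^{m+dh}+1 .$$

As $f,g$ run through $\mathcal F^{k,h}$ and $\tau$ through $0,\dots,L-1$, the correlation $R_{f,g}(\tau)$ takes the value $w-1$ exactly

$$\frac{(Q^{2h+3}-2|S|)\,A_J(w)+P(w)}{L} \tag{13}$$

times. Here $A_J$ and the functions $D$ below are given by Proposition 8, and

$$P(w)=\begin{cases}|S|\,D_J(w),&r\text{ odd};\\ |S|\,D_{J_0}(w),&r\equiv2\pmod4;\\ (|\mathcal Q_{J_0}|-2)D_{J_0}(w)+(|\mathcal Q_{J_1}|-2)D_{J_1}(w)+2D_J(w)+[w=q],&4\mid r,\end{cases}$$

where $[w=q]$ is $1$ if $w=q$ and $0$ otherwise.

*Proof:* The size follows from Lemma 10. Shifting $f$ and $g_\tau$ together shows that $L$ times the required number is the number of pairs $(f,g)\in(\mathcal C_J\setminus S)^2$ with $W(f+g)=w$. By inclusion and exclusion, this is

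$$(|\mathcal C_J|-2|S|)A_J(w)+|\{(f,g)\in S^2\mid W(f+g)=w\}| .$$

If $S$ is a subspace, the last term is $P(w)$ at once.

If $4\mid r$, then $\mathcal Q_J=\mathcal Q_{J_0}\oplus\mathcal Q_{J_1}$. Write $\mathbf 1_0$, $\mathbf 1_1$ and $\mathbf e$ for the indicator functions of $\mathcal Q_{J_0}$, $\mathcal Q_{J_1}$ and $\{0\}$. The indicator of $S$ is $\mathbf 1_0+\mathbf 1_1-\mathbf e$. Its convolution with itself is

$$(|\mathcal Q_{J_0}|-2)\mathbf 1_0+(|\mathcal Q_{J_1}|-2)\mathbf 1_1+2\cdot\mathbf 1_{\mathcal Q_J}+\mathbf e ,$$

which again gives $P(w)$.

Finally, $\omega^u=2^{dh}$ for $J$ in both types. Also $G_u(Q^t)={\mu\brack u}(Q^t\gamma^{-u}-1)>0$, so the value $w=-2^{m+dh}$ occurs. This determines $R_{\max}$. ∎

*Example 12:* (1) Let $n=4$ and $k=h=1$, so that $|S|=19$. The terms of Eq. (13) are as follows.

| $w-1$ | $15$ | $7$ | $3$ | $-1$ | $-5$ | $-9$ |
|---|---|---|---|---|---|---|
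| $A_J(w)$ | 1 | 105 | 280 | 435 | 168 | 35 |
| $P(w)$ | 19 | 0 | 190 | 60 | 12 | 80 |
| Frequency | 67 | 6902 | 18418 | 28598 | 11044 | 2306 |

The last row agrees with the computer result in [3].

(2) Let $n=6$ and $k=h=2$. There are $33280$ sequences, and Eq. (13) gives:

| Value | Frequency | Value | Frequency |
|---|---|---|---|
| $63$ | 33280 | $-1$ | 30412721152 |
| $31$ | 64979968 | $-33$ | 21660160 |
| $15$ | 6064798720 | $-17$ | 3638878208 |
| $7$ | 16634871808 | $-9$ | 12938235904 |

## VI. UPPER BOUNDS ON THE FAMILY SIZE

Put $\theta=2Q+1$. Call a set $\mathcal A$ of words *good* if $|I(f+g)|\le\theta$ for all distinct $f,g\in\mathcal A$. The shifts of a family with $R_{\max}\le\theta$ form a good set. We begin with a bound of the kind proved in [12], [13].

*Lemma 13:* A good set has fewer than $Lq^2$ words. As $n\to\infty$, it has at most $(1/3+o(1))q^3$ words.

*Proof:* For $n=4$ the minimum distance is at least $3$, and the Hamming bound gives at most $2^{11}$ words.

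Let $n\ge6$. For a word $f$, put $x=I(f)$. Let $p_j$ be $j!$ times the $j$th elementary symmetric function of the $L$ signs $(-1)^{f(\alpha^t)}$. The recurrence $xp_j=p_{j+1}+j(L-j+1)p_{j-1}$ gives

$$x^4=p_4+(6L-8)p_2+L(3L-2),$$

$$x^6=p_6+(15L-40)p_4+(45L^2-150L+136)p_2+L(15L^2-30L+16).$$

Since $\theta^2=4L+4Q+5<4.6L$, the coefficients of $p_2,p_4,p_6$ in $x^4(x^2-\theta^2)$ are positive. The constant term is $LK$, where

$$K=3L^2-(12Q+37)L+8Q+26 .$$

Evaluate at $f+g$ and sum over all ordered pairs from a good set of size $N$. The sum of each $p_j$ is a sum of squares, and $x^4(x^2-\theta^2)\le0$ when $f\ne g$. Therefore

$$N\le L^3(L^2-\theta^2)/K .$$

For $n=6$ this is $63^3\cdot3680/3618<63\cdot64^2$. For $n\ge8$ one has $K\ge L^2$, so $N<L^3$. Finally, $K\sim3q^2$. ∎

*Lemma 14:* (1) A word of least period $e<Q/2$ has $|I(f)|>\theta$.

(2) The dimension of a good cyclic code is a multiple of $m$, and is at most $5m$.

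*Proof:* Since $e$ is odd, $I(f)$ is an odd multiple of $L/e$. Also $L/(Q/2-1)>\theta$. This proves (1).

By (1), a good cyclic code has no minimal subcode of dimension less than $m$. So its minimal subcodes have dimension $m$ or $n$. By Lemma 13 its dimension is less than $6m$. ∎

The next theorem removes linearity. Its proof combines Welch's bound [17], the averaging argument of Elias and Bassalygo, and Hoffman's ratio bound [18].

*Theorem 15:* Let $\mathcal F$ be any family of binary sequences of period $2^n-1$ with $R_{\max}\le2^{m+1}+1$. If its density exceeds $\min\{1/2,\,2^{1-n/4}\}$, then

$$|\mathcal F|\le2^{3m}+2^m .$$

*Proof:* Let $\mathcal A$ be the good set of all shifts, $\mathcal C$ its span, and $\delta=|\mathcal A|/|\mathcal C|$. Since $Q^5=(Q^3+Q)L+Q$, it suffices to prove that $|\mathcal A|\le Q^5$.

If $\delta>1/2$, every word of $\mathcal C$ is a sum of two words of $\mathcal A$. Then $\mathcal C$ is good, and Lemma 14 applies.

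Assume from now on that $2/\sqrt Q<\delta\le1/2$. Then $Q\ge32$ and $\vartheta=\theta/L<2.1/Q$.

*Step 1: Removing short periods.* Let $\mathcal D$ be a cyclic subcode of $\mathcal C$ with common period less than $Q/2$. By Lemma 14(1), each coset of $\mathcal D$ contains at most one word of $\mathcal A$. Hence $|\mathcal D|\le1/\delta<\sqrt Q/2$. The sum of two such subcodes has fewer than $Q/4$ words, so its common period is again less than $Q/2$.

Consequently, the sum $\mathcal C_0$ of all minimal subcodes with period less than $Q/2$ is such a subcode. Let $\mathcal C_1$ be the sum of the other minimal subcodes, each of which has dimension $m$ or $n$. Then

$$|\mathcal A|\le|\mathcal C|/|\mathcal C_0|=|\mathcal C_1| .$$

We shall prove that $\mathcal C_1$ is good. Lemma 14(2) then completes the proof.

*Step 2: A bound on periods.* Let $\mathcal D\subseteq\mathcal C$ be a subcode all of whose words have period dividing $e$. Some coset of $\mathcal D$ contains $N\ge\delta|\mathcal D|$ words of $\mathcal A$. The matrix $(I(f+g)/L)$ indexed by these words is a Gram matrix of unit vectors in $\mathbb R^e$. The sum of the squares of its entries is thus at least $N^2/e$, and it is at most $N+N^2\vartheta^2$. Hence

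$$\frac1e\le\frac1{\delta|\mathcal D|}+\vartheta^2 . \tag{14}$$

Eq. (14) fails for $e=Q-1$ and $|\mathcal D|=Q^2$. So $\mathcal C_1$ has at most one minimal subcode of dimension $m$. If there is one, its period is at least $Q/2$ and divides $Q-1$, so it equals $Q-1$. Its nonzero words are then repeated $m$-sequences, with $I(g)=-(Q+1)$.

*Step 3: Every $g\in\mathcal C_1$ satisfies $I(g)>-\delta L$.* This is clear for $g=0$ and for the words just described. Any other $g$ has a nonzero component in a minimal subcode $\mathcal D$ of size $q$. The least period $e$ of $g$ is a multiple of the period of $\mathcal D$, so Eq. (14) holds with this $e$ and $|\mathcal D|=q$.

Average over the translates, by words of $\mathcal C$, of the set of $e$ shifts of $g$. This gives a word $x\in\mathcal C$ and $N\ge\delta e$ words $a_1,\dots,a_N\in\mathcal A$ such that each $a_i+x$ is a shift of $g$. Regard words as vectors in $\{\pm1\}^L$. Every $a_i$ has inner product $I(g)$ with $x$, so the Cauchy–Schwarz inequality gives

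$$N^2I(g)^2\le L\,(NL+N^2\theta).$$

By Eq. (14),

$$\frac{I(g)^2}{L^2}\le\frac1{\delta e}+\vartheta\le\frac1{\delta^2q}+\frac{\vartheta^2}\delta+\vartheta<\frac{0.25+0.4+2.1}{Q}<\delta^2 .$$

*Step 4: The code $\mathcal C_1$ is good.* Suppose that some nonzero $f\in\mathcal C_1$ has $|I(f)|>\theta$. Choose a coset of $\mathcal C_1$ in which $\mathcal A$ has density $\delta_1\ge\delta$. Translating that part of $\mathcal A$ gives a good set $\mathcal A_1\subseteq\mathcal C_1$. No two words of $\mathcal A_1$ differ by a shift of $f$.

Every linear functional on $\mathcal C_1$ is a sum of coordinates. So for each additive character $\chi$ of $\mathcal C_1$, one has $\chi(f_\tau)=(-1)^{g_\chi(\alpha^\tau)}$, where $g_\chi$ is a sum of shifts of $f$. In particular, $g_\chi\in\mathcal C_1$.

Put $\hat a(\chi)=|\mathcal C_1|^{-1}\sum_{a\in\mathcal A_1}\chi(a)$. This equals $\delta_1$ for the trivial character, and $\sum_\chi\hat a(\chi)^2=\delta_1$. By Step 3,

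$$\begin{aligned}0&=\frac1{|\mathcal C_1|}\sum_{\tau=0}^{L-1}|\{a\in\mathcal A_1\mid a+f_\tau\in\mathcal A_1\}|=\sum_\chi\hat a(\chi)^2I(g_\chi)\\&\ge L\delta_1^2-\delta L(\delta_1-\delta_1^2)>0 .\end{aligned}$$

This contradiction shows that $\mathcal C_1$ is good. ∎

For $\gcd(k-m,n)=1$, the family $\mathcal F^{k,1}$ has density greater than $1/2$. It meets the bound of Theorem 15 for odd $m$, and has one sequence fewer for even $m$.

*Corollary 16:* Let $R_{\max}\le2^{m+1}+1$.

(1) If $|\mathcal F|>2^{3m}+2^m$, then the linear span of $\mathcal F$ is at least $\log_2(L|\mathcal F|)+n/4-1$. In particular, it exceeds $11n/4-1$.

(2) If $\mathcal F=\{s+f\mid f\in\mathcal C\}$ for a cyclic code $\mathcal C$ and an arbitrary word $s$, then $|\mathcal F|\le2^{3m}$.

*Proof:* In (1), Theorem 15 shows that the density is at most $2^{1-n/4}$, while $L|\mathcal F|>2^{5m}$.

In (2), the in-phase correlations show that $\mathcal C$ is good. Lemma 13, applied to all shifts of $\mathcal F$, gives $|\mathcal C|<2^{4m}$. By Lemma 14(2), $|\mathcal C|\le2^{3m}$. ∎

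At higher orders there is a converse for quadratic sequences. Its proof adapts the bound of Delsarte and Goethals [16] to codes that need not contain the linear functions.

*Theorem 17:* Let $1\le h\le m-1$. A family of quadratic words with density greater than $1/2$ and $R_{\max}\le2^{m+h}+1$ has at most $Q^{2h+3}/L$ sequences. For $\gcd(k-m,n)=1$, the family $\mathcal F^{k,h}$ falls short of this bound by only $|S|/L$.

*Proof:* As before, every nonzero word of the span $\mathcal C$ satisfies $|I(f)|\le2^{m+h}+1$. Write $|\operatorname{rad}f|=4^{c(f)}$, take $b=4$, and put

$$\Psi(f)=W(f)^2{c(f)\brack h+1}.$$

By Theorem 1, $\Psi$ vanishes on $\mathcal C\setminus\{0\}$.

On the group of all quadratic words, both factors of $\Psi$ are nonnegative combinations of characters. This is clear for the first factor, and is Theorem 3(2) for the second. Their constant terms are $q$ and ${m\brack h+1}(2/q)^{h+1}$, by Theorem 1 and Lemma 7(3). The average of $\Psi$ on the subgroup $\mathcal C$ is at least the product of these constants. Thus

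$$\frac{q^2}{|\mathcal C|}{m\brack h+1}\ge q{m\brack h+1}\Bigl(\frac2q\Bigr)^{h+1},$$

and $|\mathcal C|<q^{h+2}$. Since $\mathcal C$ is a sum of some of the codes $\mathcal Q_j$, its dimension is a multiple of $m$. Hence $|\mathcal C|\le Q^{2h+3}$. ∎

The restriction to quadratic words matters here. For fixed $h\ge3$ and large $n$, duals of BCH codes give larger families by the Weil bound [1].

The last result shows that Theorem 15 depends on requiring the correlation bound for every pair.

*Proposition 18:* Let $m$ be odd and $\gcd(k,n)=2$. The family

$$\mathcal G=\{tr_1^n(x+\beta x^{2^k+1}+\beta'x^{2^{k+m}+1})\mid\beta,\beta'\in\mathbf E\}$$

consists of $2^{2n}$ cyclically distinct sequences. For each $f\in\mathcal G$, at most $2^{m-1}L$ pairs $(g,\tau)\ne(f,0)$ give $|R_{f,g}(\tau)|>2^{m+1}+1$. In particular, $f$ meets this bound, at all nontrivial shifts, against all but a fraction $2^{-m-1}$ of the family.

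*Proof:* The codes $\mathcal Q_0,\mathcal Q_k,\mathcal Q_{k+m}$ are distinct, and the linear term determines the shift. So the words $f+g_\tau$ are distinct elements of their sum. It suffices to count the nonzero words of this sum with $|W|>2Q$.

Put $\phi(x)=x^{2^k}$. The words of $\mathcal Q_k+\mathcal Q_{k+m}$ are $p(x)=tr_1^n(x\,M\phi(x))$, where $M(y)=\beta y+\beta'y^Q$ runs through the $\mathbf F$-linear maps of the plane $\mathbf E$. Let $M^*$ be the adjoint of $M$ for the form $tr_m^n(xy)$. Then

$$\operatorname{rad}p=\{y\mid\phi M\phi(y)=M^*y\}.$$

If $M$ is invertible, this is the fixed space of a semilinear map of $\mathbf E$ over $\mathbf F$. The associated automorphism $z\mapsto z^{4^k}$ of $\mathbf F$ has fixed field $F_2$, because $\gcd(2k,m)=1$. Fixed vectors that are independent over $F_2$ are therefore independent over $\mathbf F$. Hence $|\operatorname{rad}p|\le4$.

If $M$ has rank one, then $p=tr_1^m(\lambda(x)^{2^k}\lambda'(x))$ for nonzero $\mathbf F$-linear functionals $\lambda,\lambda'$. If they are independent, the radical is zero. Otherwise we may write $p=tr_1^m(\lambda(x)^{2^k+1})$, since $\gcd(2^k+1,Q-1)=1$. There are at most $L$ such words. Each has rank $m-1$, so Theorem 1 gives exactly $2^{m-1}$ words of $p+\mathcal Q_0$ with $W\ne0$.

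If $M=0$, all nonzero words of $p+\mathcal Q_0$ have $W=0$. In total, at most $2^{m-1}L$ nonzero words have $|W|>2Q$. ∎

Table I compares the families.

TABLE I
FAMILIES OF PERIOD $2^n-1$, $n=2m$

| Family | Size | $R_{\max}$ | Upper bound proved here |
|---|---|---|---|
| $\mathcal F^{k,1}$, $d=1$ ([2], [3]) | $2^{3m}+2^m$ or $2^{3m}+2^m-1$ | $2^{m+1}+1$ | $2^{3m}+2^m$ (Theorem 15) |
| Yu–Gong [6] | $2^{2hm}$ | $2^{m+h}+1$ | — |
| $\mathcal F^{k,h}$, $d=1$ | about $2^{(2h+1)m}$ | $2^{m+h}+1$ | $2^{(2h+3)m}/L$ (Theorem 17) |
| $\mathcal F^{k,h}$, any $d$ | about $2^{(2h+1)m}$ | $2^{m+dh}+1$ | — |

## VII. CONCLUSIONS

The correlation distribution of the generalized large Kasami set extends, in closed form, to every parameter $k$ and every order $h$. At order one its size is optimal, exactly for odd $m$ and within one for even $m$, among all families of density above $\min\{1/2,2^{1-n/4}\}$.

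Without the density condition, the largest size at correlation $2^{m+1}+1$ is known only to lie between about $2^{3n/2}$ and $(1/3+o(1))2^{2n}$. Closing this gap remains open. Any larger family must be nonlinear and exponentially sparse in its linear span.

## REFERENCES

[1] T. Helleseth and P. V. Kumar, "Sequences with low correlation," in *Handbook of Coding Theory*, Elsevier, 1998.

[2] T. Kasami, "Weight distribution formula for some class of cyclic codes," Tech. Rep. R-285, Univ. of Illinois, 1966.

[3] X. Zeng, Q. Liu and L. Hu, "Generalized Kasami sequences: The large set," arXiv:cs/0511046.

[4] J. Luo, Y. Tang and H. Wang, "Cyclic codes and sequences: The generalized Kasami case," arXiv:0902.4510.

[5] "On the generalized large set of Kasami sequences," *Appl. Algebra Engrg. Comm. Comput.*, 2010, doi:10.1007/s00200-010-0131-3.

[6] N. Y. Yu and G. Gong, "A new binary sequence family with low correlation and large size," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

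[7] E. R. Berlekamp, "The weight enumerators for certain subcodes of the second order binary Reed–Muller codes," *Inform. Control*, vol. 17, 1970.

[8] T. Kasami, "The weight enumerators for several classes of subcodes of the 2nd order binary Reed–Muller codes," *Inform. Control*, vol. 18, 1971.

[9] C. Liu, "Kasami type codes of higher relative dimension," arXiv:1506.02204.

[10] K.-U. Schmidt, "Quadratic and symmetric bilinear forms over finite fields and their association schemes," arXiv:1803.04274.

[11] K.-U. Schmidt, "Hermitian rank distance codes," *Des. Codes Cryptogr.*, vol. 86, 2018.

[12] V. M. Sidel'nikov, "On mutual correlation of sequences," *Soviet Math. Dokl.*, vol. 12, 1971.

[13] V. I. Levenshtein, "Bounds on the maximal cardinality of a code with bounded modulus of the inner product," *Soviet Math. Dokl.*, vol. 25, 1982.

[14] P. Santonastaso, "The Cooperstein conjecture and additive alternating $d$-codes," arXiv:2611.22622.

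[15] R. Gow and R. Quinlan, "Galois theory and linear algebra," *Linear Algebra Appl.*, vol. 430, 2009.

[16] P. Delsarte and J.-M. Goethals, "Alternating bilinear forms over $GF(q)$," *J. Combin. Theory Ser. A*, vol. 19, 1975.

[17] L. R. Welch, "Lower bounds on the maximum cross correlation of signals," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[18] W. H. Haemers, "Hoffman's ratio bound," *Linear Algebra Appl.*, vol. 617, 2021.
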